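\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kl}[2]{\mathbb{D}\big(#1\,\|\,#2\big)}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\law}{law}

\title{Hierarchical Clustering in Graph Streams:\\ Short Proofs via Random Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Chatziafratis, \L{}\k{a}cki, Mirrokni and Wang proved that one pass and polylogarithmic memory do not suffice to estimate Dasgupta's hierarchical clustering cost within a factor $n^{1/2-\delta}$. The reason is that such an algorithm cannot tell one expander from many disjoint ones. Their proof of this, their main lower bound, passes through three communication problems.
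\begin{itemize}
\item We prove the same theorem, with a slightly better space bound, by three short lemmas and no communication problem. The hard graphs are random lifts, and the argument follows a single KL-divergence along the stream.
\item One more paragraph raises the factor from $n^{1/2-\delta}$ to $n^{1-\delta}$. The exponent $1$ is optimal.
\item We also give short proofs of their semi-streaming upper bound and of their $\Omega(n^2)$ lower bound for computing the cost exactly.
\end{itemize}
\end{abstract}

\section{Introduction}

Hierarchical clustering (HC) arranges a dataset into a tree of nested clusters. When the data is a similarity graph too large to store, one would like to find a good tree, or at least to estimate its quality, from one scan of the edges. Assadi, Chatziafratis, \L{}\k{a}cki, Mirrokni and Wang~\cite{ACLMW22} showed that near-linear memory is enough for the first task, and that polylogarithmic memory fails badly even for the second. The latter theorem is the technical core of their paper, and it raises the following question.
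\begin{center}
\emph{Is there a direct reason why a small memory cannot tell one expander from many?}
\end{center}
We give such a reason. For a suitable input distribution, the memory has so little information about the next piece of the stream that the total over the whole stream is still negligible.

\subsection{Background, Problem Definition, and Related Work}

We use the objective of Dasgupta~\cite{Das16}, in which each edge pays its weight times the size of the smallest cluster containing both endpoints (Problem~\ref{prob:HC}). Offline, it has a polynomial-time $O(\sqrt{\log n})$-approximation~\cite{CC17,ARV09}. The streaming version was studied in~\cite{ACLMW22} and, independently, by Agarwal, Khanna, Li and Patil~\cite{AKLP22}. Both papers run an offline algorithm on a cut sparsifier, and~\cite{AKLP22} has the simpler and sharper analysis. The lower bounds for estimating the cost are from~\cite{ACLMW22}, and we know of no other proof of the one for expanders.

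Our hard distribution consists of random equations $x_i+y_j=a$ over a group. Such equations underlie the lower bounds for Boolean Hidden Matching~\cite{GKKRW07}, Max-Cut~\cite{KKS15} and Unique Games over a fixed alphabet~\cite{GT19}. Memory-bounded distinguishers for random XOR equations were studied in~\cite{DTZ20,GKR20}. We use none of these results as a black box.

\subsection{Our Contributions}

We reprove the three single-pass results of~\cite{ACLMW22}. Our main theorem is Result~\ref{res:main}.

\begin{result}[Theorems 1 and 2 of~\cite{ACLMW22}]\label{res:alg}
One pass and $O(n\log^3 n)$ words suffice to approximate HC within $O(\sqrt{\log n})$ in polynomial time, and within $O(1)$ in exponential time.
\end{result}

Here we only shorten a derivation. The key fact, that the cost of a tree is a nonnegative combination of cuts, is due to~\cite{AKLP22}.

\begin{result}[Theorems 4 and 5 of~\cite{ACLMW22}, strengthened]\label{res:main}
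Fix $\delta\in(0,1/2)$. A single-pass algorithm needs $\Omega(n^\delta/\sqrt{\log n})$ bits to tell one expander from $n^{1/2-\delta}$ disjoint expanders, or to estimate the optimal HC cost within a factor $n^{1/2-\delta}$. Even a factor $n^{1-\delta}$ requires $\Omega(n^{\delta/2}/\log^{3/2}n)$ bits.
\end{result}

The space bound in~\cite{ACLMW22} is $\Omega(n^\delta/\log n)$. The last sentence of Result~\ref{res:main} appears to be new. Its factor is close to the best possible, since a graph of total weight $W$ has optimal cost between $2W$ and $nW$.

\begin{result}[Theorem 6 of~\cite{ACLMW22}]\label{res:exact}
Computing the optimal HC cost exactly in one pass requires $\Omega(n^2)$ bits, even on simple unweighted graphs.
\end{result}

The remaining result of~\cite{ACLMW22}, a multi-pass lower bound, is a short reduction from~\cite{AN21}. We do not revisit it.

\subsection{Our Techniques}

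\paragraph{The main lower bound.}
The proof in~\cite{ACLMW22} gives random matchings to many players. It reduces to two players by a hybrid argument, reduces again to a single edge by a decorrelation step, and ends with the KKL inequality~\cite{KKL88}. Much of the work goes into handling dependence, both among the edges of a matching and among the labels of a balanced partition.

We remove this dependence by changing the distribution. Our graph is a lift of a random bipartite graph, generated one base edge at a time. The samples are independent given the secret, and the secret has independent coordinates. Even so, the components have exactly equal numbers of vertices and edges. Both reductions are then replaced by one use of the chain rule. Since the base graph is bipartite, the remaining estimate is about a bilinear form, and Khintchine's inequality replaces KKL.

The individual ingredients are known. Encoding equations as a lift is the label-extended graph of a unique game. It appears for two sheets in the cycle-counting reduction of Verbin and Yu~\cite{VY11}, and Peng and Shen~\cite{PS26} use a similar pair of lifts for query lower bounds. Oliveira~\cite{Oli09} analyzed random lifts by matrix concentration. Following the divergence of the memory state step by step is the method of Jaeger and Tessaro~\cite{JT19}. Lemma~\ref{lem:bias} is a bilinear form of the level-two inequality, proved by a classical moment argument (cf.~\cite{Bon70}). Our contribution is to combine these so that the reductions are no longer needed.

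\paragraph{The other two results.}
For Result~\ref{res:alg}, we read the decomposition of a tree by cluster size~\cite{CC17} as a random cut. For Result~\ref{res:exact}, we keep the four-clique construction of~\cite{ACLMW22}. We replace its inductive case analysis by a majority argument, using the accounting by triples of Wang and Wang~\cite{WW18}.

\section{Preliminaries}

\paragraph{Notation.}
For a graph $G=(V,E,w)$ and $S\subseteq V$, let $w_G(S,\bar S)$ be the weight of the edges leaving $S$. The \emph{edge expansion} of $G$ is the minimum of $w_G(S,\bar S)/|S|$ over $0<|S|\le |V|/2$. We write $\log$ for $\log_2$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random variable $Z$.

\subsection{Problem Definition}

Let $\TT$ be a rooted tree with leaf set $V$. A \emph{cluster} is the set of leaves below a node. We write $u\vee v$ for the lowest common ancestor of $u$ and $v$, and $|\TT[u\vee v]|$ for the size of its cluster.

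\begin{problem}[\cite{Das16}]\label{prob:HC}
Given an $n$-vertex graph $G$ with nonnegative weights, find $\TT$ minimizing
\[
\cost_G(\TT)=\sum_{uv\in E}w(uv)\,|\TT[u\vee v]|.
\]
The minimum is denoted by $\OPT(G)$.
\end{problem}

Some optimal tree is binary, and adding isolated vertices does not change $\OPT(G)$. An \emph{$\alpha$-estimate} is a number in $[\OPT(G),\alpha\,\OPT(G)]$.

In the lower bounds, an \emph{$s$-bit algorithm} has at most $2^s$ states between consecutive items of the stream. It may use its position in the stream and any amount of shared randomness for free. Its \emph{advantage} on two input distributions is the absolute difference of its acceptance probabilities. We may assume that $s\ge2$.

\subsection{Standard Tools}

The main lower bound uses only the tools in this subsection. We measure the KL-divergence $\mathbb{D}$ in nats. We use its chain rule, the data processing inequality, and Pinsker's bound $\sqrt{\mathbb{D}/2}$ on total variation distance~\cite{CT06}. For a distribution $p$ on a finite abelian group $\Gamma$, the inequality $\ln y\le y-1$ and Parseval's identity give
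\begin{equation}\label{eq:parseval}
\kl{p}{\mathrm{unif}}\le|\Gamma|\sum_a p(a)^2-1=\sum_{\chi\ne1}\big|\E_{a\sim p}\chi(a)\big|^2,
\end{equation}
where $\chi$ ranges over the $|\Gamma|-1$ nontrivial characters.

\begin{fact}[Khintchine's inequality; see {\cite[Chapter 2]{Ver18}}]\label{fact:khin}
There is an absolute constant $C$ with the following property. If $z_1,\dots,z_N$ are independent complex random variables with $\E z_i=0$ and $|z_i|\le1$, then for all complex $a_1,\dots,a_N$ and all $p\ge2$,
\[
\Big\|\sum_i a_iz_i\Big\|_p^2\le Cp\sum_i|a_i|^2.
\]
\end{fact}

This follows by integrating Hoeffding's tail bound for the real and imaginary parts.

\begin{fact}[Matrix Chernoff bound {\cite[Theorem 1.1]{Tro12}}]\label{fact:chernoff}
Let $Y$ be a sum of independent positive semidefinite matrices of dimension at most $n$, each of norm at most $2$. If $\mu=\lambda_{\min}(\E Y)$, then $\Pr[\lambda_{\min}(Y)\le\mu/2]\le n\,e^{-\mu/16}$.
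\end{fact}

\section{The Semi-Streaming Algorithm}

A graph $H$ on $V$ is a \emph{$(1\pm\eps)$-cut sparsifier} of $G$ if $w_H(S,\bar S)\in(1\pm\eps)\,w_G(S,\bar S)$ for all $S\subseteq V$.

\begin{theorem}[\cite{AKLP22}]\label{thm:sparse}
If $H$ is a $(1\pm\eps)$-cut sparsifier of $G$, then $\cost_H(\TT)\in(1\pm\eps)\,\cost_G(\TT)$ for every tree $\TT$.
\end{theorem}

\begin{proof}
Pick $h\in\{0,\dots,n-1\}$ uniformly, partition $V$ into the maximal clusters of size at most $\max(h,1)$, and put each part into $S$ by a fair coin. Distinct vertices $u,v$ lie in different parts exactly when $h<|\TT[u\vee v]|$, so $S$ separates them with probability $|\TT[u\vee v]|/2n$. Hence $\cost_G(\TT)=2n\,\E w_G(S,\bar S)$, and likewise for $H$ with the same $S$.
\end{proof}

The algorithm uses the same two black boxes as~\cite{ACLMW22}, and space likewise refers to the pass over the stream.

\begin{proposition}[\cite{BSS12,McG14}]\label{prop:sparsifier}
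A deterministic polynomial-time algorithm computes a $(1\pm\eps)$-cut sparsifier in one pass with $O(\eps^{-2}n\log^3n)$ words.
\end{proposition}

\begin{proposition}[\cite{CC17,ARV09}]\label{prop:offline}
Given a weighted graph $H$, a tree of cost $O(\sqrt{\log n})\cdot\OPT(H)$ can be found in polynomial time.
\end{proposition}

\begin{proof}[Proof of Result~\ref{res:alg}]
Compute $H$ by Proposition~\ref{prop:sparsifier} with $\eps=1/2$. By Theorem~\ref{thm:sparse}, an $\alpha$-approximate tree for $H$ is $3\alpha$-approximate for $G$. Find one by Proposition~\ref{prop:offline} or by exhaustive search.
\end{proof}

\section{The Lower Bound for Polylogarithmic Memory}

In this section, algorithms must succeed with some constant probability greater than $1/2$.

\begin{theorem}\label{thm:HC}
Fix $\delta\in(0,1/2)$. Computing an $n^{1/2-\delta}$-estimate of $\OPT(G)$ in one pass requires $\Omega(n^\delta/\sqrt{\log n})$ bits. Computing an $n^{1-\delta}$-estimate requires $\Omega(n^{\delta/2}/\log^{3/2}n)$ bits.
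\end{theorem}

We deduce this from the next theorem. As in~\cite{ACLMW22}, the instances are multigraphs of bounded multiplicity. Call a multigraph an \emph{expander} if it has edge expansion at least $5\log n$ and edge multiplicities at most $2$.

\begin{theorem}\label{thm:OME}
Fix $\delta>0$. Let $2\le t\le n^{1-\delta}$, let $2t$ divide $n$, and let $m=t\lceil 10n\log n/t\rceil$. A single-pass algorithm needs $\Omega\big(\sqrt n/(t\sqrt{\log n})\big)$ bits to distinguish the following cases.
\begin{itemize}
\item \textbf{Case 1:} one expander with $n$ vertices and $m$ edges.
\item \textbf{Case 2:} $t$ vertex-disjoint expanders, each with $n/t$ vertices and $m/t$ edges.
\end{itemize}
If $t$ is a power of two, it needs $\Omega\big(\sqrt{n/t}/\log^{3/2}n\big)$ bits.
\end{theorem}

Taking $t=n^{1/2-\delta}$ in the first bound gives Theorem 5 of~\cite{ACLMW22}. Divisibility is no restriction, as the construction there needs $4t$ to divide $n$.

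\begin{proof}[Proof of Theorem~\ref{thm:HC} from Theorem~\ref{thm:OME}]
Order the leaves of a tree $\TT$ from left to right. Clusters are intervals, so $|\TT[u\vee v]|$ is at least the number of prefixes that separate $u$ from $v$. Thus $\cost_G(\TT)$ is at least the sum of the prefix cuts. In Case~1 this gives
\[
\OPT(G)\ge5\log n\sum_{h=1}^{n-1}\min(h,n-h)=\tfrac54\,n^2\log n.
\]
In Case~2, making each component a cluster gives $\OPT(G)\le mn/t\le 11n^2\log n/t$. So an $\alpha$-estimate distinguishes the cases whenever $t\ge9\alpha$. Apply Theorem~\ref{thm:OME} with $t$ the power of two in $[9\alpha,18\alpha)$, setting aside fewer than $2t$ isolated vertices to ensure divisibility.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:OME}}

Step one encodes the two cases as a stream of random equations, which are either arbitrary or all satisfied by a hidden assignment. Step two shows that $s$ bits about the assignment say very little about a random equation. Step three adds up this information over the stream.

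\subsection{Step One: Two Random Lifts}

Let $\Gamma$ be an abelian group of order $t$. Put $N=n/2t$ and $k=m/t=\lceil20N\log n\rceil$, and let $L,R$ be disjoint sets of size $N$. We draw $k$ \emph{samples} $(i,j,a)\in L\times R\times\Gamma$. The pairs $(i,j)$ are independent and uniform, and the labels $a$ are chosen in one of two ways.
\begin{itemize}
\item \textbf{Uniform:} the labels are independent and uniform.
\item \textbf{Planted:} uniform secrets $x\in\Gamma^L$ and $y\in\Gamma^R$ are drawn once, and every label is $a=x_i+y_j$.
\end{itemize}
The graph has vertex set $(L\cup R)\times\Gamma$. Each sample $(i,j,a)$ appends to the stream the matching
\[
\big\{\,\{(i,c),(j,c+a)\}:c\in\Gamma\,\big\}.
\]
So an $s$-bit algorithm reading the edges gives an $s$-bit algorithm reading the samples.

\begin{lemma}\label{lem:expand}
With probability $1-o(1)$, uniform samples give a graph in Case~1, and planted samples give a graph in Case~2.
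\end{lemma}

\begin{proof}
In either case, an edge of multiplicity three requires three samples with the same pair $(i,j)$. This has probability at most $k^3/N^4=o(1)$, because $N\ge n^\delta/2$.

For uniform samples, the Laplacian is a sum of $k$ independent Laplacians of matchings, each of norm $2$. A sample produces any given left--right edge with probability $1/(N^2t)$. So the expected Laplacian is $k/(N^2t)$ times that of the complete bipartite graph $K_{Nt,Nt}$, whose smallest nonzero eigenvalue is $Nt$. Apply Fact~\ref{fact:chernoff} on the space orthogonal to the all-ones vector, where $\mu=k/N\ge20\log n$. With probability at least $1-n^{-1/4}$, the second smallest Laplacian eigenvalue is at least $10\log n$. The edge expansion is at least half of this eigenvalue.

For planted samples, the vertex set splits into the $t$ classes
\[
V_c=\{(i,c-x_i):i\in L\}\cup\{(j,c+y_j):j\in R\},\qquad c\in\Gamma.
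\]
No edge leaves a class. Each class induces a copy of the same \emph{base graph}, whose edges are the $k$ sampled pairs $(i,j)$. The base graph is an expander with probability $1-o(1)$, by the previous paragraph with the trivial group and the same $N$ and $k$.
\end{proof}

\subsection{Step Two: What $s$ Bits Know About Products}

\begin{lemma}\label{lem:bias}
Let $z_i$ $(i\in L)$ and $z'_j$ $(j\in R)$ be independent complex random variables with mean zero and modulus at most $1$. Let $M$ be any random variable with at most $2^s$ values, where $s\ge2$. Then
\[
\E\sum_{i,j}\big|\E[z_iz'_j\mid M]\big|^2\le4C^2s^2.
\]
\end{lemma}

\begin{proof}
Consider a fixed form $Q=\sum_{i,j}a_{ij}z_iz'_j$ with $\sum_{i,j}|a_{ij}|^2\le1$. Apply Fact~\ref{fact:khin} to $z$ with $z'$ fixed, then the triangle inequality in $L^{s/2}$, and then Fact~\ref{fact:khin} to $z'$:
\[
\|Q\|_s^2\le Cs\,\Big\|\sum_i\Big|\sum_ja_{ij}z'_j\Big|^2\Big\|_{s/2}
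\le Cs\sum_i\Big\|\sum_ja_{ij}z'_j\Big\|_s^2\le C^2s^2.
\]
For a value $\sigma$ of $M$, let $b(\sigma)$ be the Euclidean norm of the array $\big(\E[z_iz'_j\mid M=\sigma]\big)_{i,j}$. Taking $(a_{ij})$ to be the normalized conjugate of this array, or zero if the array is zero, gives a form $Q$ with $\E[Q\mid M=\sigma]=b(\sigma)$. By Jensen's inequality,
\[
\Pr[M=\sigma]\,b(\sigma)^s\le\E\big[|Q|^s\,\mathbf{1}_{M=\sigma}\big]\le(Cs)^s.
\]
Summing over the at most $2^s$ values of $\sigma$ gives $\|b(M)\|_2\le\|b(M)\|_s\le2Cs$.
\end{proof}

\subsection{Step Three: Following the Memory}

\begin{lemma}\label{lem:indist}
For any finite abelian group $\Gamma$ and any $N$ and $k$, an $s$-bit algorithm distinguishes $k$ planted samples from $k$ uniform samples with advantage at most $Cs\sqrt{2k|\Gamma|}/N$.
\end{lemma}

\begin{proof}
By averaging over its randomness, we may assume that the algorithm is deterministic. Let $\mu_\ell$ and $\nu_\ell$ be the laws of its state after $\ell$ planted and $\ell$ uniform samples, respectively. Then $\mu_0=\nu_0$.

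In the planted case, let $M$ be the state after $\ell$ samples and let $Z$ be the next sample. The pair $(i,j)$ in $Z$ is independent of $(M,x,y)$. In the uniform case, the whole next sample is independent of the state. Data processing and the chain rule therefore give
\begin{align*}
\kl{\mu_{\ell+1}}{\nu_{\ell+1}}&\le\kl{\law(M,Z)}{\nu_\ell\otimes\mathrm{unif}}\\
&=\kl{\mu_\ell}{\nu_\ell}+\frac1{N^2}\sum_{i,j}\E_M\kl{\law(x_i+y_j\mid M)}{\mathrm{unif}}.
\end{align*}
By~\eqref{eq:parseval}, and by Lemma~\ref{lem:bias} with $z_i=\chi(x_i)$ and $z'_j=\chi(y_j)$, the last term is at most
\[
\frac1{N^2}\sum_{\chi\ne1}\E\sum_{i,j}\big|\E[\chi(x_i)\chi(y_j)\mid M]\big|^2\le\frac{4C^2s^2|\Gamma|}{N^2}.
\]
Hence $\kl{\mu_k}{\nu_k}\le4C^2s^2k|\Gamma|/N^2$, and Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Putting the Steps Together}

\begin{proof}[Proof of Theorem~\ref{thm:OME}]
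Take $\Gamma=\Z_t$. By Lemma~\ref{lem:expand}, an $s$-bit algorithm that distinguishes the two cases has advantage $\Omega(1)$ on planted and uniform samples. By Lemma~\ref{lem:indist}, its advantage is
\[
O\big(s\sqrt{kt}/N\big)=O\big(st\sqrt{(\log n)/n}\big).
\]
This proves the first bound, which is all that is needed to recover the theorems of~\cite{ACLMW22}.

For the second bound, let $t=2^r$ and take $\Gamma=\Z_2^r$. Let $H_h$ be the distribution in which the first $h$ coordinates of every label are planted and the others are uniform. Then $H_0$ is the uniform case and $H_r$ is the planted case. A distinguisher for $H_{h-1}$ and $H_h$ gives one for samples over $\Z_2$ with the same memory and advantage. Indeed, put the given label in coordinate $h$, and generate the other coordinates, including their secrets, from the free randomness. Applying Lemma~\ref{lem:indist} over $\Z_2$ to each $h\in\{1,\dots,r\}$ bounds the total advantage by
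\[
O\big(rs\sqrt k/N\big)=O\big(s\sqrt{t/n}\,\log^{3/2}n\big).\qedhere
\]
\end{proof}

\section{The Lower Bound for the Exact Value}

\begin{theorem}\label{thm:exact}
A single-pass algorithm that outputs $\OPT(G)$ with probability at least $2/3$ on every simple unweighted graph needs $\Omega(n^2)$ bits.
\end{theorem}

\paragraph{Counting triples.}
In a binary tree, every triple of vertices has a unique \emph{first pair}, whose lowest common ancestor is strictly below that of the triple. A third vertex $z$ lies below $u\vee v$ exactly when $uv$ is not the first pair of $\{u,v,z\}$. So the cost is $2|E|$ plus, for each triple, the number of its edges other than the first pair~\cite{WW18}. Call a triple \emph{bad} if it spans an edge but its first pair is not an edge. The cost is then the number of bad triples plus a quantity that depends only on $G$. In particular, all binary trees have the same cost on a clique.

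\paragraph{The construction.}
Alice has a uniformly random bipartite graph $X$ with sides $L,R$ of size $N$. Bob has a uniformly random pair $(u,v)\in L\times R$, and must guess the indicator $\xi$ of $uv\in X$. This is the Index problem, for which success probability $1/2+\Omega(1)$ requires a one-way message of $\Omega(N^2)$ bits~\cite{KNR99}.

Add \emph{padding} vertices to reach $n=160N$. Bob partitions the vertices into four sets of size $40N$,
\[
A_1\supseteq L\setminus\{u\},\qquad A_2\supseteq R\setminus\{v\},\qquad A_3\ni v,\qquad A_4\ni u,
\]
and puts a clique on each. Together with $X$, this forms a simple graph $G$. Each clique has at least $39N$ padding vertices, and these have no neighbors outside their clique. Let $d_u,d_v$ be the degrees of $u,v$ in $X$, and let $f=|X|-d_u-d_v+\xi$ be the number of edges between $A_1$ and $A_2$.

\begin{lemma}\label{lem:cliques}
In every optimal binary tree for $G$, the four cliques are clusters. If $f\ge9N$, then $A_1$ and $A_2$ are siblings.
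\end{lemma}

\begin{proof}
In a binary tree of shape $(((A_1,A_2),A_3),A_4)$, every bad triple contains an edge of $X$ at $u$ or $v$. So this tree, and hence an optimal one, has at most $2Nn=320N^2$ bad triples.

Fix an optimal binary tree, two different cliques $P,Q$, and vertices $p\in P$ and $q\in Q$. Choose padding vertices $p'\in P$ and $q'\in Q$ independently and uniformly. With probability at least
\[
1-\frac{2}{39N}-\frac{2\cdot320N^2}{(39N)^2}>\frac12,
\]
we have $p'\ne p$ and $q'\ne q$, and neither $\{p,p',q'\}$ nor $\{q,q',p'\}$ is bad. The only edges of these triples are $pp'$ and $qq'$, so these are their first pairs, and therefore $p\vee q=p'\vee q'$.

Thus $p\vee q$ is the majority value of $p'\vee q'$, which does not depend on $p$ or $q$. So $P$ and $Q$ lie below different children of one node, and the smallest cluster containing $P$ avoids $Q$. As this holds for every $Q$, the set $P$ is a cluster.

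If $A_1$ and $A_2$ are not siblings, then a third clique lies below their lowest common ancestor. Each of its padding vertices forms a bad triple with each of the $f$ edges between $A_1$ and $A_2$. Hence $39Nf\le320N^2$, and so $f<9N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Alice runs the algorithm on $X$ and sends its state, together with the degrees in $X$, which take $O(N\log N)$ bits. Bob appends his cliques and learns $\OPT(G)$ with probability at least $2/3$.

With probability $1-o(1)$ we have $f\ge9N$. Lemma~\ref{lem:cliques} then leaves three shapes: $A_3$ and $A_4$ are siblings, or they join $A_1\cup A_2$ one at a time in either order. There are $d_v-\xi$ edges between $A_1$ and $A_3$, $d_u-\xi$ between $A_2$ and $A_4$, and $\xi$ between $A_3$ and $A_4$. Writing $\kappa$ for the cost of one clique, we get
\[
\frac{\OPT(G)-4\kappa}{40N}=2\big(|X|-d_u-d_v\big)+\min\big\{4d_u+4d_v-4\xi,\ 4d_u+3d_v-\xi,\ 3d_u+4d_v-\xi\big\}.
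\]
The right side is strictly decreasing in $\xi$, and Bob knows all its other parameters. So he recovers $\xi$ with probability at least $2/3-o(1)$, and the state must have $\Omega(N^2)=\Omega(n^2)$ bits. Other values of $n$ are handled by adding isolated vertices.
\end{proof}

\end{document}
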